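# On the Reduced Bandwidth of Planar and Embedded Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reduction sequence merges the vertices of a graph into ever larger parts. Its red graphs record which pairs of parts are neither completely adjacent nor completely non-adjacent. The *reduced bandwidth* of a graph is the least $k$ for which some reduction sequence has only red graphs of bandwidth at most $k$. Bonnet, Kwon and Wood [J. Comb. Theory, Ser. B, 178:27–66, 2026] introduced this strengthening of twin-width. They bounded it by $466$ for planar graphs and by $O(g)$ for graphs of Euler genus $g$. We lower the first bound from $466$ to $14$, and to $8$ for bipartite planar graphs. We also show that the second bound is tight: the maximum reduced bandwidth at Euler genus $g$ is $\Theta(g)$, whereas the maximum twin-width is $\Theta(\sqrt g)$.

## 1 Introduction

Reduction sequences have become a standard way of measuring the complexity of a graph. One repeatedly merges two groups of vertices and records the errors this causes in an auxiliary *red graph*. Asking for red graphs of small maximum degree gives the *twin-width* of Bonnet, Kim, Thomassé and Watrigant [4]. In this work, we ask for red graphs that have a linear layout in which all edges are short. This gives the *reduced bandwidth* of Bonnet, Kwon and Wood [5]. A graph of reduced bandwidth $k$ has twin-width at most $2k$. No converse holds, as there are bounded-degree expanders of bounded twin-width and unbounded reduced bandwidth [5]; see also [3].

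Planar graphs have been the main test case for both parameters. Bonnet, Kwon and Wood [5] proved that they have twin-width at most $583$ and reduced bandwidth at most $466$. The first bound was soon lowered to $183$ [9], then to $37$ [2], and then to $8$ [8]. Král' and Lamaison [10] found a planar graph of twin-width $7$, which therefore has reduced bandwidth at least $4$. These improved upper bounds control only the degree of the red graphs. To our knowledge, $466$ has remained the best bound on the reduced bandwidth.

The situation on surfaces is similar. For Euler genus $g$, the upper bounds in [5] are $205g+583$ for twin-width and $164g+466$ for reduced bandwidth. Král', Pekárková and Štorgel [11] later showed that the right order for twin-width is $\sqrt g$. This leaves the order of the reduced bandwidth anywhere between $\sqrt g$ and $g$.

**Our contribution.** We show that planar graphs have reduced bandwidth at most $14$ (Theorem 1), and bipartite planar graphs at most $8$ (Theorem 2). We do not determine the exact maximum for planar graphs. For surfaces we settle the order of growth, which is $\Theta(g)$ (Theorem 3). Section 2 fixes the terminology. Section 3 outlines the earlier techniques that we build on, and Section 4 adapts them. The upper bounds are proved in Section 5 and the lower bound in Section 6.

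## 2 Preliminaries

A *layout* of a graph is a linear order of its vertices. The *length* of an edge is the difference between the positions of its ends. The *bandwidth* of a graph is the least $k$ such that some layout has no edge longer than $k$. It does not increase when passing to a subgraph, and it equals the maximum bandwidth of a connected component.

Let $\mathcal P$ be a partition of the vertex set of a simple graph $G$. Two parts are *homogeneous* if $G$ contains either all or none of the possible edges between them. The *red graph* of $\mathcal P$ has the parts as its vertices, and two distinct parts are joined by a *red edge* if they are not homogeneous. In particular, no red edge joins two singletons.

A *reduction sequence* starts with the partition into singletons and merges two parts at a time until one part is left. Its *width* is the largest bandwidth of its red graphs. The *reduced bandwidth* of $G$ is the minimum width of a reduction sequence. This is the usual restatement, in terms of partitions, of the definition in [5]. Restricting all partitions to a subset of the vertices shows that deleting vertices does not increase the reduced bandwidth.

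The *layers* $V_0,V_1,\dots$ of a connected graph with root $r$ are the sets of vertices at distance $0,1,\dots$ from $r$. A path in a rooted tree is *vertical* if one of its ends is an ancestor of the other. For a breadth-first search (BFS) tree, a vertical path has at most one vertex in each layer.

## 3 Outline of the known techniques

### 3.1 Grouping vertices by their neighborhoods

Bonnet, Kwon and Wood [5] start from the product structure theorem of Dujmović et al. [6], in its treewidth-$6$ form. They process the tree-decomposition from its leaves. In each layer of a processed piece, they merge only vertices that have the same neighbors in the separator of that piece. Hence no red edge reaches a separator, and every red component has boundedly many parts per layer. The size of their bound comes from the number of possible neighborhoods in a separator.

### 3.2 Discs bounded by two vertical paths

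The product structure theorem is proved by splitting a region of a triangulation along vertical paths that end at a common face, that is, along a tripod [6]. For twin-width, it pays to work with such regions directly [2,8,9]. Hliněný and Jedelský [8] use discs bounded by two vertical paths and one edge, and they contract their interiors layer by layer. They also choose a *left-aligned* BFS tree, which excludes certain edges between consecutive layers. A similar choice of tree appears in the work of van den Heuvel et al. [12]. We use both the discs and the tree.

For twin-width, a contracted disc may send red edges to both of its bounding paths. For bandwidth this is not affordable, since many adjacent discs would form a large grid-like red component.

## 4 Adapting the techniques

We treat the two paths that bound a disc differently. Red edges may reach the left path, but never the right one. This suffices to separate the red components. Moreover, with a left-aligned tree, a vertex inside the disc has only two possible neighbors on the right path.

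Throughout Sections 4 and 5, $G$ is a spanning subgraph of a connected plane graph $G^+$ in which every face is bounded by a triangle. The root $r$ lies on the outer face, and layers are taken in $G^+$. We allow parallel edges in $G^+$, but only between vertices of the same layer; this is needed only for Theorem 2. Homogeneity always refers to $G$.

### 4.1 The tree

We run a BFS from $r$ using a first-in-first-out queue. When a vertex is removed from the queue, its undiscovered neighbors become its children. They enter the queue in counterclockwise order, starting from the edge to the parent, or from the outer face in the case of $r$. We call this the *left-to-right* order of the children. Accordingly, the *right side* of a tree edge is the side facing the later children of its upper end.

Let $T$ be the resulting tree, and let $\prec$ be its preorder with children visited from left to right. By induction on $i$, the order $\prec$ agrees on $V_i$ with the order of discovery. The tree has the following properties.

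- **(T.1)** If $u\in V_i$ and $w\in V_{i+1}$ are adjacent in $G^+$, then the parent of $w$ equals or precedes $u$ in $\prec$. Indeed, the parent of $w$ is the first of its neighbors to leave the queue.
- **(T.2)** Neither end of a non-tree edge of $G^+$ is an ancestor of the other. Indeed, no edge skips a layer, and no edge is parallel to a tree edge.

### 4.2 The discs

Let $e=xy$ be a non-tree edge with $x\prec y$, and let $a$ be the lowest common ancestor of $x$ and $y$. We define:

- the *left leg* $L(e)$, which consists of the vertices of the tree path from $a$ to $x$, **excluding** $a$;
- the *right leg* $R(e)$, which consists of the vertices of the tree path from $a$ to $y$, **including** $a$.

The two paths and $e$ form a cycle $C(e)$. Let $D(e)$ be the closed bounded disc that it encloses, and let $I(e)$ be the set of vertices in the interior of $D(e)$. For a tree edge $e$, we put $I(e)=\emptyset$.

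The outer face lies outside $D(e)$, and so does the tree path from $r$ to $a$, apart from $a$ itself. Hence, at $a$, the disc occupies the angle from the edge towards $x$ to the edge towards $y$. This gives the first of the following properties.

- **(D.1)** The disc $D(e)$ lies on the right side of every edge of the tree path from $a$ to $x$. It lies on the left side of every edge of the tree path from $a$ to $y$.
- **(D.2)** Every neighbor of a vertex of $I(e)$ belongs to $I(e)\cup L(e)\cup R(e)$.
- **(D.3)** Every vertex $v$ in $D(e)$ is a descendant of $a$, and the tree path from $a$ to $v$ lies in $D(e)$.

Property (D.2) holds by planarity. For (D.3), note that $r\notin I(e)$. So the tree path from $v$ to $r$ meets $C(e)$, and from there it follows a leg up to $a$.

**Lemma 1.** *A vertex $v\in I(e)\cap V_i$ has no neighbor in $R(e)\cap V_{i+1}$.*

*Proof.* Suppose that $w\in R(e)\cap V_{i+1}$ is adjacent to $v$. Let $c$ be the lowest ancestor of $v$ on $C(e)$. Then $c$, and hence $a$, lies in a layer of index at most $i-1$. So the parent $w'$ of $w$ belongs to $R(e)\setminus\{a\}$.

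If $c\in L(e)$, then $v$ descends from the child of $a$ towards $x$, and $w'$ from the child of $a$ towards $y$. Thus $v\prec w'$. If $c\in R(e)$, then $c$ is a proper ancestor of $w'$. The edge from $c$ towards $v$ enters the interior of $D(e)$, so by (D.1) it lies to the left of the edge from $c$ towards $w'$. Again $v\prec w'$. In both cases we contradict (T.1). ∎

We now split a disc. Let $f$ be the face inside $D(e)$ that is incident to $e$, and let $z$ be its third vertex. Write $e_\ell=xz$ and $e_r=zy$ for the other two edges of $f$. Let $Z$ be the vertex set of the tree path from $a$ to $z$, and let $M=Z\cap I(e)$.

**Lemma 2.** *The following hold.*

1. *If $e_\ell$ is a non-tree edge, then $L(e_\ell)=L(e)\setminus Z$ and $M\subseteq R(e_\ell)\subseteq Z$.*
2. *If $e_r$ is a non-tree edge, then $L(e_r)=Z\setminus R(e)$ and $R(e_r)\subseteq R(e)$.*
3. *The faces in $D(e)$ are partitioned into $f$, the faces in $D(e_\ell)$, and the faces in $D(e_r)$, where the disc of a tree edge is omitted. The set $I(e)$ is the disjoint union of $I(e_\ell)$, $M$ and $I(e_r)$.*

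*Proof.* Let $e_\ell$ be a non-tree edge. By (T.2), the tree paths from $a$ to $x$ and from $a$ to $z$ branch at a vertex different from both $x$ and $z$. By (D.3) and (D.1), the path to $z$ leaves this vertex to the right of the path to $x$. Hence $x\prec z$, and part 1 follows from the definition of the legs. Symmetrically, if $e_r$ is a non-tree edge, then $z\prec y$, which gives part 2.

For part 3, let $C(e')$ be empty when $e'$ is a tree edge. Modulo $2$, the cycle $C(e)$ is the sum of $C(e_\ell)$, $C(e_r)$ and the boundary of $f$. Therefore the set of faces in $D(e)$ is the symmetric difference of the three sets of faces that these cycles enclose. All three cycles lie in $D(e)$, so each of the three sets is a subset of the faces in $D(e)$. Hence every face in $D(e)$ belongs to one or to all three of them.

Neither $C(e_\ell)$ nor $C(e_r)$ contains $e$. So neither separates $f$ from the face on the other side of $e$, which is outside $D(e)$. Thus neither encloses $f$, and the three sets form a partition.

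Finally, all vertices of the three cycles lie on $C(e)$ or in $M$. Every other vertex of $I(e)$ is therefore in exactly one of $I(e_\ell)$ and $I(e_r)$. By parts 1 and 2, $M$ meets neither of these two sets. ∎

### 4.3 The classes

Two vertices of $I(e)$ belong to the same *class of $e$* if they lie in the same layer and have the same $G$-neighbors in $R(e)$. Let $t\ge1$ be an upper bound on the number of classes that any non-tree edge has in any one layer. By Lemma 1, a vertex of $I(e)\cap V_i$ can have neighbors in $R(e)$ only in $V_{i-1}$ and $V_i$. Since $R(e)$ has at most one vertex per layer, we may always take $t=4$.

**Lemma 3.** *Every class of $e_\ell$ or of $e_r$ is contained in a class of $e$. Distinct classes of $e_r$ are contained in distinct classes of $e$.*

*Proof.* Let $e'\in\{e_\ell,e_r\}$ be a non-tree edge. By Lemma 2, neither $I(e')$ nor $L(e')$ meets $R(e)$. By (D.2), all neighbors in $R(e)$ of a vertex of $I(e')$ therefore lie in $R(e')$. So they are determined by its class of $e'$. The second claim holds because $R(e_r)\subseteq R(e)$. ∎

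A set $F$ of non-tree edges is *independent* if their discs have pairwise disjoint interiors. For such a set, let $\mathcal P_F$ be the partition that consists of the classes of the edges of $F$ and of singletons for all remaining vertices. For $e\in F$, every vertex of $C(e)$ is a singleton of $\mathcal P_F$, because it cannot lie in the interior of another disc. The *column* $K(e)$ consists of the classes of $e$ and the singletons of the vertices of $L(e)$. It has at most $t+1$ parts in each layer.

**Lemma 4.** *If $F$ is independent, then the columns $K(e)$ with $e\in F$ are pairwise disjoint. If a class of $e\in F$ is an end of a red edge of $\mathcal P_F$, then both ends of this edge belong to $K(e)$.*

*Proof.* Two columns can share only a singleton $\{v\}$ with $v\in L(e)\cap L(e')$. By (D.1), the face on the right side of the edge between $v$ and its parent would then lie in both discs. This contradicts independence.

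Now let $X$ be a class of $e$, and let $XY$ be a red edge. Then $Y$ contains a neighbor of a vertex of $X$. By (D.2), $Y$ is a class of $e$ or a singleton on $C(e)$. By the definition of a class, $X$ is homogeneous with every singleton in $R(e)$. Hence $Y\in K(e)$. ∎

Every red edge has an end that is not a singleton, so every red component of $\mathcal P_F$ with an edge lies in one column. Red edges join parts in equal or consecutive layers. Listing a column layer by layer thus gives a layout of bandwidth at most $2t+1$.

## 5 Lowering the bound

It remains to pass from the classes of $e_\ell$ and $e_r$ to those of $e$. We do this one layer at a time, from top to bottom. During the process, the red graph has three long arms that meet at the current layer. One arm is the finished part of the new column, and the other two are the unfinished parts of the old columns. We lay out the first arm to the left of the current layer, and we interleave the other two on its right.

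**Lemma 5.** *Let $F$ be independent and let $e\in F$. Obtain $F'$ from $F$ by replacing $e$ with those of $e_\ell$ and $e_r$ that are non-tree edges. Then $\mathcal P_{F'}$ can be transformed into $\mathcal P_F$ by merges such that every red graph that occurs has bandwidth at most $3t+2$.*

*Proof.* By Lemma 2, $F'$ is independent. In $\mathcal P_{F'}$, the set $I(e)$ is partitioned into the classes of $e_\ell$, the classes of $e_r$, and the singletons of $M$. By Lemma 3, each of these parts lies within a class of $e$. We only merge parts that lie within the same class of $e$.

Consequently, no part inside $I(e)$ ever has a red edge to a singleton in $R(e)$. By (D.2), every red edge with an end inside $I(e)$ has both ends inside $I(e)\cup L(e)$. Every other red edge is incident to a class of some $e'\in F\setminus\{e\}$. By Lemma 4, it lies in the column $K(e')$, which is disjoint from $I(e)\cup L(e)$ and has bandwidth at most $2t+1$. So it suffices to lay out the parts inside $I(e)\cup L(e)$.

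*The two old arms.* For each $i$, we define two sets of parts of $\mathcal P_{F'}$:

- $A_i$ consists of the classes of $e_r$ in $V_i$, and the singleton of the vertex of $(Z\setminus R(e))\cap V_i$ if there is one;
- $B_i$ consists of the classes of $e_\ell$ in $V_i$, and the singleton of the vertex of $(L(e)\setminus Z)\cap V_i$ if there is one.

The set $M\cup L(e)$ is the disjoint union of $Z\setminus R(e)$ and $L(e)\setminus Z$. Hence $A_i$ and $B_i$ partition the parts inside $(I(e)\cup L(e))\cap V_i$. They have two properties.

- **(A.1)** $|A_i|\le t+1$ and $|B_i|\le t+1$.
- **(A.2)** No red edge joins a member of any $A_i$ to a member of any $B_j$.

To see (A.2), note that one end of such an edge would be a class of $e_r$ or of $e_\ell$. By Lemma 4, both ends would lie in $K(e_r)$ or both in $K(e_\ell)$. By Lemma 2, these columns are $\bigcup_iA_i$ and $\bigcup_iB_i$, respectively, whenever they are defined.

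*The merges.* We process the layers in increasing order. Layer $i$ is handled in two stages.

1. As long as two parts of $(I(e)\setminus M)\cap V_i$ lie in the same class of $e$, merge them.
2. If $M$ has a vertex $m$ in $V_i$, and another part lies in the same class of $e$ as $m$, merge $\{m\}$ with this part.

Afterwards, the parts of layer $i$ are the classes of $e$ in $V_i$ and at most one singleton of $L(e)$. Denote this set of at most $t+1$ parts by $C_i$.

*The layout.* Consider any moment during the processing of layer $i$. Let $Y$ be the set of current parts of layer $i$ that contain a member of $B_i$. Let $X$ be the set of the other current parts of layer $i$. We use the layout
$$
\dots,\;C_{i-2},\;C_{i-1},\;X,\;Y,\;A_{i+1},\;B_{i+1},\;A_{i+2},\;B_{i+2},\;\dots
$$
with an arbitrary order inside each group. By (A.1), every group has at most $t+1$ members. We show that every red edge lies within a run of at most $3(t+1)$ consecutive parts. Its ends lie in equal or consecutive layers, so the following cases cover all possibilities.

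- *Both ends lie in layers of index at most $i$.* Then the edge lies within two consecutive groups $C_{j-1},C_j$, or within $C_{i-1},X,Y$.
- *Both ends lie in layers of index at least $i+1$.* These parts are unchanged. By (A.2), the edge lies within $A_j,B_j,A_{j+1}$ or within $B_j,A_{j+1},B_{j+1}$ for some $j$.
- *One end lies in layer $i$ and the other in $A_{i+1}$.* Then the edge lies within $X,Y,A_{i+1}$.
- *One end lies in layer $i$ and the other in $B_{i+1}$.* By the second claim of Lemma 3, every merge of Stage 1 involves a part that contains a class of $e_\ell$. So, up to the end of Stage 1, every member of $X$ is an unchanged member of $A_i$. By (A.2), the edge then lies within $Y,A_{i+1},B_{i+1}$. After Stage 2, we have $|X|+|Y|\le t+1$, and the edge lies within $X,Y,A_{i+1},B_{i+1}$.

Hence every red edge has length at most $3(t+1)-1=3t+2$. ∎

**Lemma 6.** *The reduced bandwidth of $G$ is at most $3t+2$.*

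*Proof.* We claim that, for every independent set $F$ and every $e\in F$, the partition $\mathcal P_{F\setminus\{e\}}$ can be transformed into $\mathcal P_F$ within width $3t+2$. We use induction on the number of faces in $D(e)$. By Lemma 2, the discs of $e_\ell$ and $e_r$ have fewer faces than $D(e)$, are contained in it, and have disjoint interiors. By induction, we can add those of $e_\ell$ and $e_r$ that are non-tree edges to $F\setminus\{e\}$, one after the other. Lemma 5 then completes the transformation.

Let $r,x,y$ be the vertices of the outer face. The edges $rx$ and $ry$ belong to $T$. So the outer edge $e^*=xy$ is a non-tree edge, and $I(e^*)$ contains all vertices other than $r$, $x$ and $y$. The claim takes us from $\mathcal P_\emptyset$, the partition into singletons, to $\mathcal P_{\{e^*\}}$.

This partition has at most $t+2$ parts in each layer. We now merge parts within layers arbitrarily, until each layer is a single part. Listing the parts layer by layer shows that the bandwidth stays at most $2t+3\le3t+2$. Finally, we repeatedly merge the first two parts. During these last merges, every red graph is a subgraph of a path. ∎

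A planar graph with at least three vertices is a spanning subgraph of a simple plane triangulation, and smaller graphs are trivial. Lemma 6 with $t=4$ therefore gives our main result.

**Theorem 1.** *Every planar graph has reduced bandwidth at most $14$.*

For bipartite graphs, a suitable triangulation halves the number of classes.

**Theorem 2.** *Every bipartite planar graph has reduced bandwidth at most $8$.*

*Proof.* After adding isolated vertices, which cannot decrease the reduced bandwidth, $G$ is a spanning subgraph of a simple plane quadrangulation $Q$. Choose a root $r$ and consider the layers of $Q$. As $Q$ is bipartite, every edge joins consecutive layers. Hence every face has two opposite vertices in the same layer. Join two such vertices inside each face, and declare a triangle at $r$ to be the outer face.

The resulting graph $G^+$ has the same layers as $Q$, and its parallel edges stay within layers. No edge of $G$ lies within a layer. By Lemma 1, the only possible $G$-neighbor in $R(e)$ of a vertex of $I(e)\cap V_i$ therefore lies in $V_{i-1}$. So Lemma 6 applies with $t=2$. ∎

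## 6 Graphs on surfaces

Bonnet, Kwon and Wood [5] showed that bounded-degree expanders have unbounded reduced bandwidth, by examining the red edges at large parts. We look at the same edges at the moment when large parts first cover half of the graph. For sufficiently strong expanders, this gives a linear bound.

**Lemma 7.** *Let $G$ have $n\ge350d$ vertices and maximum degree at most $d$, where $d\ge 1$. Suppose that any two disjoint sets of at least $n/7$ vertices are joined by an edge. Then $G$ has reduced bandwidth at least $n/(10d)$.*

*Proof.* Fix a reduction sequence, and call a part *large* if it has more than $d$ vertices. No vertex is adjacent to all vertices of a large part. Hence every edge of $G$ that leaves a large part gives rise to a red edge.

Consider the first partition in which the union $U$ of the large parts has at least $n/2$ vertices. A merge enlarges this union by at most $2d$. So $W=V(G)\setminus U$ has more than $n/2-2d$ vertices. Take any layout of the red graph, and give each vertex of $G$ the position of its part.

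Let $s=\lceil n/7\rceil$. Sort $W$ by position, and let $W_1$ and $W_2$ be its first and its last $s$ vertices. Let $\alpha$ be the largest position in $W_1$, and $\beta$ the smallest position in $W_2$. The other vertices of $W$ have positions in $[\alpha,\beta]$, and each position carries at most $d$ vertices of $W$. Thus
$$
\beta-\alpha\;\ge\;\frac{|W|-2s}{d}-1\;\ge\;\frac{3n}{14d}-5 .
$$

By symmetry, we may assume that at least half of the vertices of $U$ have position at most $(\alpha+\beta)/2$. These are at least $n/4$ vertices, so one of them has a neighbor in $W_2$. The corresponding red edge has length at least
$$
\frac{\beta-\alpha}{2}\;\ge\;\frac{3n}{28d}-\frac52\;\ge\;\frac{n}{10d},
$$
where the last inequality uses $n\ge350d$. ∎

We need two standard facts about a $d$-regular graph on $n$ vertices. Let $\lambda$ be the largest absolute value among its eigenvalues, after removing one copy of the eigenvalue $d$.

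- By Friedman's theorem [7], for every fixed even $d\ge4$, every $\varepsilon>0$ and all large $n$, there is a simple such graph with $\lambda\le2\sqrt{d-1}+\varepsilon$.
- By the expander mixing lemma [1], disjoint vertex sets $S$ and $S'$ are joined by at least $d|S||S'|/n-\lambda\sqrt{|S||S'|}$ edges.

**Theorem 3.** *The maximum reduced bandwidth of a graph of Euler genus at most $g$ is $\Theta(g)$ as $g\to\infty$.*

*Proof.* The upper bound $164g+466$ is proved in [5]. For the lower bound, let $g$ be large, and put $n=\lfloor g/100\rfloor$ and $d=200$. Since $2\sqrt{199}<28.3$, there is a $d$-regular graph $G$ on $n$ vertices with $\lambda\le28.5<d/7$. By the mixing lemma, any two disjoint sets of at least $n/7$ vertices are joined by an edge. By Lemma 7, $G$ has reduced bandwidth at least $n/2000$.

The graph $G$ is connected, since $\lambda<d$, and it has $100n\le g$ edges. By Euler's formula, the Euler genus of any cellular embedding of $G$ is at most its number of edges. Hence $G$ has Euler genus at most $g$. ∎

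## 7 Conclusions

We lowered the upper bound on the reduced bandwidth of planar graphs from $466$ to $14$, by keeping red edges away from one of the two legs of each disc. We also showed that, unlike twin-width, reduced bandwidth grows linearly with the Euler genus.

The exact value for planar graphs remains open; it lies between $4$ and $14$. Our layout allows for red edges between all parts in consecutive layers of a column. A closer use of planarity may exclude some of them and shorten the longest edges. On surfaces, the constants in the upper and lower bounds are far apart, and we have made no attempt to optimize ours.
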